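\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oq}{\Omega_{\rm SQL}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Frequency-dependent squeezing beyond the filter cavity loss limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optical loss in a filter cavity limits the frequency-dependent squeezing delivered to a gravitational-wave detector. Most of this loss is scattering, which is normally treated as irretrievable. Here we show theoretically that a pilot field stored in the cavity turns plain photodetection of the scattered light into a homodyne measurement of the loss port, whatever the speckle pattern. Subtracting the record cancels loss-induced dephasing exactly, for any nonzero detected fraction $\eta$. With a second squeezer, the band-averaged noise due to loss can be made proportional to $\sqrt{1-\eta}/\eta$, and we prove that this is asymptotically optimal among linear filters as $\eta\to1$. For a 16~m cavity and $\eta=0.9$, the noise at strong squeezing is about half of a lower bound obeyed by every unmonitored linear filter with the same loss rate.
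\end{abstract}

\maketitle

\section{Introduction}

Quantum noise sets the sensitivity of gravitational-wave interferometers over much of their band. Squeezed vacuum reduces it at all frequencies only if the quiet quadrature rotates with frequency, which is arranged by holding the light for milliseconds in a detuned filter cavity~\cite{Kimble}. Whatever the cavity loses in that time is replaced by ordinary vacuum. Here we show that much of the resulting noise can be measured and subtracted, and we determine how much. The work is theoretical: all numbers below are evaluations of closed-form expressions, and the collection efficiencies are assumptions.

Oelker \emph{et al.}\ brought the rotation into the audio band, at 1.2~kHz, with a 2~m cavity~\cite{Oelker}. Cavities of 16~m and 300~m later reached the required tens of hertz~\cite{McCuller,Zhao}. The technique has since been installed in LIGO and Virgo~\cite{Ganapathy,Virgo}, and has taken the quantum noise of LIGO below the standard quantum limit (SQL)~\cite{Jia}.

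Throughout this development the figure of merit has been the loss per unit length~\cite{Khalili10,Evans}. Loss admits vacuum noise. Because it affects the upper and lower sidebands unequally, it also mixes anti-squeezing into the readout, a dephasing that no rotation of the state can undo~\cite{Kwee}. Retuning the cavity~\cite{Whittle}, operating it as an amplitude filter~\cite{Komori}, filtering an entangled idler~\cite{Ma} and passing through the cavity twice~\cite{Rittmeyer} all leave the lost light unobserved.

It is known that measuring the environment can undo decoherence~\cite{Gregoratti,Sabuncu}. The work closest to ours is that of Khalili and co-workers, who placed a homodyne detector behind a deliberately transmissive end mirror~\cite{Khalili08,KMC,Khalili10}. There the intrinsic loss remained unobserved, and numerical optimization closed the extra port for all but very short cavities~\cite{Khalili10}. The intrinsic loss is mainly scattering~\cite{Isogai,VanderHyde}, whose speckle cannot in practice be matched to an external local oscillator.

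We avoid this obstacle by letting the mirrors scatter the local oscillator as well. (A cavity has been proposed before as the combiner in unbalanced homodyning~\cite{Semenov}.) The resulting equations are a special case of the two-port model of Ref.~\cite{Khalili10}. What is new is the access to the scattering port, an exact solution free of dephasing, and a matching limit for all linear filters.

\section{Production of Squeezing with a Monitored Cavity}

We use quadrature vectors $\bm a=(a_1,a_2)$, with unit spectral density for vacuum. A broadband interferometer fed with the field $\bm b$ has strain noise~\cite{Kimble,Kwee}
\begin{equation}
 S_h=\frac{h_{\rm SQL}^2}{2\K}\,S,\qquad \K=\frac{\Oq^2}{\Omega^2},
\end{equation}
where $S$ is the spectral density of $b_2-\K b_1$. Vacuum gives $S=1+\K^2$, and the SQL is $S=2\K$. As usual for a single filter cavity, we work below the interferometer's bandwidth.

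The cavity has input coupling rate $\gamma$, detuning $\Delta$ and loss rate
\begin{equation}
 \lambda=\frac{cL_{\rm rt}}{4L_{\rm fc}}\simeq\frac{1}{2\tau_{\rm decoherence}},
\end{equation}
for round-trip loss $L_{\rm rt}$ and length $L_{\rm fc}$. With $\kappa=\gamma+\lambda$ and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the stored field $\bm X$, the reflected field $\bm b$ and the lost field $\bm d$ obey
\begin{gather}
 (\kappa-i\Omega-\Delta J)\bm X=\sqrt{2\gamma}\,\bm a+\sqrt{2\lambda}\,\bm v,\nonumber\\
 \bm b=\sqrt{2\gamma}\,\bm X-\bm a,\qquad \bm d=\sqrt{2\lambda}\,\bm X-\bm v. \label{cavity}
\end{gather}
Here $\bm v$ is vacuum. The input has variance $V$ in its squeezed quadrature $a_2$ and variance $V_{\rm a}$ in $a_1$.

We show in the next subsection that the scattered light supplies the record
\begin{equation}
 y=\sqrt\eta\;\bm n\cdot\bm d+\sqrt{1-\eta}\;u,\quad \bm n=(-\sin\chi,\cos\chi), \label{record}
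\end{equation}
where $u$ is an independent vacuum, $\eta$ is the fraction of lost photons detected, and $\chi$ is adjustable. The record contains no gravitational-wave signal. It is filtered by $F(\Omega)$ and added to the interferometer data offline. From now on $S$ denotes the noise after this step.

For any weights $\bm\beta(\Omega)$ and $F(\Omega)$, let $\bm z$ solve
\begin{equation}
 (\kappa-i\Omega+\Delta J)\bm z=\sqrt{2\gamma}\,\bm\beta+\sqrt{2\lambda\eta}\,F\bm n , \label{adjoint}
\end{equation}
and put $\bm t=\sqrt{2\gamma}\,\bm z-\bm\beta$. Taking the scalar product of the first of Eqs.~\eqref{cavity} with $\bm z$ (without complex conjugation) gives
\begin{multline}
 \bm\beta\cdot\bm b+Fy=\bm t\cdot\bm a+(\sqrt{2\lambda}\,\bm z-\sqrt\eta F\bm n)\cdot\bm v\\
 +\sqrt{1-\eta}\,Fu . \label{budget}
\end{multline}

The conventional source has $F=0$, $\bm\beta=(-\K,1)$ and the standard tuning $\Delta^2=\gamma^2-\lambda^2$, $2\gamma\Delta=\Oq^2$~\cite{Kwee}. Equations \eqref{adjoint} and \eqref{budget} then give
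\begin{multline}
 \frac{S}{1+\K^2}=V+(1-V)\frac{4\gamma\lambda(2\gamma\kappa+\Omega^2)}{\mathcal D}\\
 +(V_{\rm a}-V)\frac{4\lambda^2\Omega^2\K^2}{(1+\K^2)\mathcal D}, \label{standard}
\end{multline}
with $\mathcal D=\Omega^4+4\lambda\kappa\Omega^2+4\gamma^2\kappa^2$. The second term is the vacuum admitted by loss, and the third is the dephasing.

For $\eta>0$ we choose instead
\begin{equation}
 F=\sqrt{2\lambda/\eta}\;\bm n\cdot\bm z , \label{filter}
\end{equation}
which removes the measured component of $\bm v$ from Eq.~\eqref{budget}. Equation \eqref{adjoint} becomes $(\gamma-i\Omega+H)\bm z=\sqrt{2\gamma}\,\bm\beta$, with
\begin{equation}
 H=\begin{pmatrix}\lambda\cos2\chi&\lambda\sin2\chi-\Delta\\ \lambda\sin2\chi+\Delta&-\lambda\cos2\chi\end{pmatrix}.
\end{equation}
Since $H^2=\lambda^2-\Delta^2$, we find
\begin{equation}
 \bm t=\frac{\gamma^2+\Omega^2+\lambda^2-\Delta^2-2\gamma H}{(\gamma-i\Omega)^2+\Delta^2-\lambda^2}\,\bm\beta . \label{real}
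\end{equation}
The numerator is a real matrix. As in a lossless cavity, each output quadrature therefore depends on a single input quadrature. The dephasing has been removed for every $\lambda$ and every $\eta>0$.

It remains to make that input quadrature $a_2$ at all frequencies. We allow a second, frequency-independent squeezer after the cavity, acting as $(b_1,b_2)\to(\sqrt s\,b_1,b_2/\sqrt s)$; the value $s=1$ means that it is absent. We then need $\bm\beta=(-s\K,1)$, and the noise is divided by $s$. Define
\begin{equation}
 P=\gamma-\lambda\cos2\chi,\qquad Q=\Delta-\lambda\sin2\chi .
\end{equation}
By Eq.~\eqref{real}, $t_1$ vanishes identically when
\begin{equation}
 \Delta^2=\gamma^2+\lambda^2-2\gamma\lambda\cos2\chi,\qquad 2\gamma Q=s\Oq^2 . \label{tuning}
\end{equation}
These conditions imply $Q(\Delta+\lambda\sin2\chi)=P^2$, and substitution confirms that
\begin{equation}
 \bm z=\frac{\sqrt{2\gamma}}{\Omega^2}(-Q,\,P+i\Omega),\quad t_2=\frac{2\gamma(P+i\Omega)}{\Omega^2}-1 .
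\end{equation}
Writing $\zeta=(1-\eta)/\eta$ and adding the three independent noises in Eq.~\eqref{budget}, we obtain the exact spectrum
\begin{align}
 s\Omega^4S={}&V\left[\Omega^4+4\gamma\lambda\Omega^2\cos2\chi+4\gamma^2P^2\right]\nonumber\\
 &+4\gamma\lambda\left[(Q\cos\chi-P\sin\chi)^2+\Omega^2\sin^2\chi\right]\nonumber\\
 &+4\gamma\lambda\zeta\left[(Q\sin\chi+P\cos\chi)^2+\Omega^2\cos^2\chi\right]. \label{main}
\end{align}
It does not contain $V_{\rm a}$. At finite squeezing a Wiener filter may do better than Eq.~\eqref{filter}, so Eq.~\eqref{main} is a guaranteed level. Two tunings are of particular interest.

\emph{Passive tuning.} Take $s=1$ and $\cos2\chi=\lambda/\gamma$. Equations \eqref{tuning} reduce to
\begin{equation}
 \Delta^2=\gamma^2-\lambda^2,\qquad 2\Delta(\gamma-\lambda)=\Oq^2,
\end{equation}
which have one solution $\gamma>\lambda$ for every $\lambda$. Here $\tan\chi=(\gamma-\lambda)/\Delta=Q/P$, so the unmeasured vacuum drops out at zero frequency:
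\begin{multline}
 S=V\left[1+\frac{4\lambda^2\K}{\Oq^2}+\frac{\kappa\K^2}{\gamma-\lambda}\right]+\frac{\lambda}{\Delta}\K\\
 +2\lambda\zeta\left[\frac{\kappa\K}{\Oq^2}+\frac{\K^2}{\gamma-\lambda}\right]. \label{passive}
\end{multline}
For perfect collection and strong squeezing, $S_h/h_{\rm SQL}^2=\lambda/2\Delta$ at every frequency. In the conventional source this ratio grows as $\lambda\K/\kappa$ at low frequency, even with unlimited squeezing. Monitoring thus changes the scaling of the strain noise due to loss from $\Omega^{-4}$ to $\Omega^{-2}$.

\emph{Active tuning.} Take $\chi=0$, any $\Delta>0$, $\gamma=\lambda+\Delta$ and $s=2\gamma\Delta/\Oq^2$. Then $P=Q=\Delta$, and
\begin{equation}
 S=V\Big[\frac1s+\frac{2\lambda\K}{\Delta}+s\K^2\Big]
 +\frac{2\lambda}{\eta}\Big[\frac{\Delta\K^2}{\Oq^2}+\frac{(1-\eta)\K}{\Delta}\Big]. \label{active}
\end{equation}
Let $\avg{\cdot}$ denote the average over the whole frequency axis with an even, normalized weight $w(\Omega)$. Assume that $m_k=\avg{\Omega^{-k}}$ is finite for $k=2,4$. For $\eta<1$, the choice $\Delta^2=(1-\eta)m_2/m_4$ gives, as $V\to0$,
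\begin{equation}
 \avg S=S_0\frac{\sqrt{1-\eta}}{\eta},\qquad S_0=4\lambda\Oq^2\sqrt{m_2m_4}. \label{achieved}
\end{equation}
This holds for any $\lambda$, however large. As collection improves, the loss per unit length ceases to impose a noise floor.

\subsection{Detection of the Scattered Light}

We now derive Eq.~\eqref{record}. Let $\mathcal A(t)$ be the complex amplitude of the fundamental transverse mode. Its loss is spread over orthogonal external channels, with output fields $\xi_k\mathcal A-\nu_k$. The $\nu_k$ are vacua, and the unknown vector $\xi$, with $\xi^\dagger\xi=2\lambda$, describes the speckle and the absorption. The combination that drives the cavity is $v_0=\xi^\dagger\nu/\sqrt{2\lambda}$.

A set of photodiodes is described by a matrix $0\le E\le1$ on these channels. It measures the flux $I=D^\dagger D$ of
\begin{equation}
 D=\sqrt E\,(\xi\mathcal A-\nu)+\sqrt{1-E}\,\nu',
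\end{equation}
where $\nu'$ is a further set of vacua. The detected fraction of the lost photons is $\eta=\xi^\dagger E\xi/2\lambda$.

Store a pilot in the same transverse mode, so that $\mathcal A=\alpha e^{i\psi}\epsilon(t)+\delta\mathcal A$, with $\alpha$ real and $\epsilon(t)=\pm1$. The part of $I$ linear in $\alpha$ is $\alpha\epsilon\,(e^{-i\psi}Y+{\rm h.c.})$, where
\begin{equation}
 Y=2\lambda\eta\,\delta\mathcal A-\xi^\dagger E\nu+\xi^\dagger\sqrt{E(1-E)}\,\nu' .
\end{equation}
Split $E=\eta+(E-\eta)$ in the second term. Because $\xi^\dagger(E-\eta)\xi=0$, the vacuum
$-\xi^\dagger(E-\eta)\nu+\xi^\dagger\sqrt{E(1-E)}\,\nu'$
is independent of $v_0$. Its squared norm is
\begin{equation}
 \xi^\dagger\left[(E-\eta)^2+E(1-E)\right]\xi=2\lambda\eta(1-\eta).
\end{equation}
Hence, with $u_0$ an independent normalized vacuum,
\begin{equation}
 \frac{Y}{\sqrt{2\lambda\eta}}=\sqrt\eta\,(\sqrt{2\lambda}\,\delta\mathcal A-v_0)+\sqrt{1-\eta}\,u_0 .
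\end{equation}
For a strong pilot the term of $I$ independent of $\alpha$ is negligible. Removing the mean flux and multiplying by $\epsilon(t)$ then yields Eq.~\eqref{record}, with $\chi$ set by $\psi$. The speckle enters only through $\eta$, and no mode matching is needed.

A constant $\epsilon$ would place the pilot's technical noise in the signal band. It is better to use a square wave whose period is the cavity round-trip time. The pilot then occupies the odd-numbered neighboring resonances and has no component at the carrier, while $\epsilon^2=1$ keeps the demodulation free of excess shot noise. We assume that the scattering pattern is the same for these nearby optical frequencies, and that each photodiode is demodulated with its own delay. Other waveforms carry the known penalties of nonstationary shot noise~\cite{Meers}, which lower the effective $\eta$.

\subsection{Limit for Any Linear Filter}

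Could a more elaborate filter improve on Eq.~\eqref{achieved}? Consider any stationary linear network of finitely many cavity modes with loss rates $\lambda_j\ge\lambda$. It may contain arbitrary couplings, parametric drives, and broadband squeezers and beam splitters, with vacuum entering every open port. One quadrature of the light lost from each mode is measured with efficiency $0\le\eta<1$. All other spare outputs may be homodyned perfectly, and every record may be filtered arbitrarily.

To state the limit, introduce the real functions
\begin{equation}
 f_1=\frac{\sqrt{w/m_2}}{\Omega},\qquad f_2=\frac{\sqrt{w/m_4}}{\Omega^2},
\end{equation}
which are orthonormal because $w$ is even. Assume that the time $T=2\pi\sup(f_1^2+f_2^2)$ is finite. Let a prime denote evaluation at $\Omega'$, and put $\omega=\Omega-\Omega'$, $\phi=f_1f_2'+f_2f_1'$ and $\Gamma=2(1-\eta)\lambda$. Every such network obeys
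\begin{gather}
 \avg S\ge S_0\,\frac{\sqrt{1-\eta}\;R}{\sqrt{1+4\eta(1-\eta)\lambda^2T^2}}, \label{bound}\\
 R=\frac12\iint\frac{\phi^2\,\omega^2}{\omega^2+\Gamma^2}\,d\Omega\,d\Omega'\ \ge\ 1-(1-\eta)\lambda T. \label{R}
\end{gather}
The inequality in Eq.~\eqref{R} follows from $\iint\phi^2=2$, from $\phi^2\le(f_1^2+f_2^2)(f_1'^2+f_2'^2)$, and from $\int\Gamma^2d\omega/(\omega^2+\Gamma^2)=\pi\Gamma$.

To prove Eq.~\eqref{bound}, write the network as $\dot X=AX+Ba$ and $b=CX+Ga$, where $a$ and $b$ now list all ports. Let $\Theta$ be block diagonal with blocks $J$. Preservation of commutators requires~\cite{James}
\begin{gather}
 A\Theta+\Theta A^T+B\Theta B^T=0,\nonumber\\
 B\Theta G^T=-\Theta C^T,\qquad G\Theta G^T=\Theta . \label{PR}
\end{gather}
For output weights $\beta$ we have $\beta\cdot b=t\cdot a$, where $(-i\Omega-A^T)z=C^T\beta$ and $t=G^T\beta+B^Tz$. Expand $t^T\Theta t'^*$ using Eqs.~\eqref{PR}, and eliminate $C^T\beta$ in favor of $z$. The terms containing $A$ cancel, leaving
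\begin{equation}
 \beta^T\Theta\beta'^*=t^T\Theta t'^*-i\omega\,z^T\Theta z'^* . \label{identity}
\end{equation}
A measured quadrature contributes nothing to the left side. The interferometer port contributes $\K-\K'$.

For mode $j$, let $r_{j\parallel}$ and $r_{j\perp}$ be the components of $\sqrt{2\lambda_j}\,z_j$ along and across the measured quadrature. Let $F_j$ be the filter on its record, and put $e_j=\sqrt\eta\,r_{j\parallel}-F_j$. As in Eq.~\eqref{budget}, the entries of $t$ at its loss port are $r_{j\perp}$ and
$r_{j\parallel}-\sqrt\eta F_j=(1-\eta)r_{j\parallel}+\sqrt\eta\,e_j$.
Including the detection noise $(1-\eta)|F_j|^2$ gives
\begin{equation}
 S=\sum_k|t_k|^2+\sum_j\left[|r_{j\perp}|^2+(1-\eta)|r_{j\parallel}|^2+|e_j|^2\right], \label{cost}
\end{equation}
where $k$ runs over the other ports. With the notation $p\wedge q=pq'^*-qp'^*$, Eq.~\eqref{identity} reads
\begin{multline}
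 \K-\K'=\sum_k t_{k2}\wedge t_{k1}+\sqrt\eta\sum_j e_j\wedge r_{j\perp}\\
 +\sum_j\Big(1-\eta-\frac{i\omega}{2\lambda_j}\Big)\,r_{j\parallel}\wedge r_{j\perp}. \label{wedge}
\end{multline}

We test this identity with the form
\begin{equation}
 Z[p,q]=\iint\frac{\sqrt{ww'}\,\phi\,pq'^*}{\Gamma-i\omega}
 =\int_0^\infty e^{-\Gamma\tau}\Phi_\tau[p,q]\,d\tau .
\end{equation}
Here $\Phi_\tau=\hat p_1\hat q_2^*+\hat p_2\hat q_1^*$ and $\hat p_k=\int\sqrt w f_k\,p\,e^{i\Omega\tau}d\Omega$. Write $\|p\|^2=\avg{|p|^2}$. Bessel's inequality gives $|\Phi_\tau|\le\|p\|\|q\|$. Plancherel's theorem gives $\int(|\hat p_1|^2+|\hat p_2|^2)\,d\tau\le T\|p\|^2$. Using either one,
\begin{equation}
 2\lambda|Z[p,q]|\le\mu\|p\|\|q\|,\quad \mu=\min\Big\{\frac1{1-\eta},\,2\lambda T\Big\}.
\end{equation}

Multiply Eq.~\eqref{wedge} by $2\lambda\sqrt{ww'}\phi/(\Gamma-i\omega)$ and integrate over both frequencies. Since
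$\sqrt{ww'}(\K-\K')=-\Oq^2\sqrt{m_2m_4}\,\omega\phi$
and $\phi$ is symmetric, the left side has modulus $S_0R$. On the right, with $\theta_j=\lambda/\lambda_j\le1$,
\begin{equation}
 2\lambda\,\frac{1-\eta-i\omega/2\lambda_j}{\Gamma-i\omega}
 =\theta_j+(1-\theta_j)\frac{\Gamma}{\Gamma-i\omega}.
\end{equation}
The last sum therefore involves a convex combination of $\Phi_0$ and $\Gamma Z$, each bounded by $\|p\|\|q\|$. We may assume that $\avg S$ is finite, so that all the norms are finite. It follows that
\begin{multline}
 S_0R\le\mu\sum_k\|t_k\|^2\\
 +2\sum_j\|r_{j\perp}\|\left(\|r_{j\parallel}\|+\mu\sqrt\eta\,\|e_j\|\right).
\end{multline}
Put $M^2=(1-\eta)^{-1}+\eta\mu^2$. By the Cauchy--Schwarz inequality, the $j$th term is at most $M$ times the average of the $j$th bracket in Eq.~\eqref{cost}. Also $\mu\le M$, because $\mu\le(1-\eta)^{-1}$. Thus $S_0R\le M\avg S$, and $\mu\le2\lambda T$ gives Eq.~\eqref{bound}.

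The proof also covers filtering of the interferometer's output. Treat that output, $(b_1,\,b_2-\K b_1+\text{signal})$, as one more input of the network. Scale the record filters so that its weight is $(x,1)$, for some function $x(\Omega)$, and give the port feeding the interferometer the weight $(x-\K,1)$. In any well-posed network these choices can be made together, and the field $\bm b$ then cancels between the two sides of $\beta\cdot b=t\cdot a$. The terms in $x$ cancel in Eq.~\eqref{identity}, so Eqs.~\eqref{cost} and \eqref{wedge} are unchanged. If the interferometer's own cavities serve as a filter, they must be counted among the modes of the network.

Two conclusions follow. First, the ratio of Eq.~\eqref{bound} to Eq.~\eqref{achieved} tends to one as $\eta\to1$, so for every fixed $\lambda$ and $w$,
\begin{equation}
 \inf\avg S=S_0\sqrt{1-\eta}\,\left[1+O(1-\eta)\right].
\end{equation}
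One cavity and two squeezers are asymptotically optimal. Second, every \emph{unmonitored} network has $\avg S\ge S_0R_0$, where $R_0>0$ is the value of $R$ at $\eta=0$. The monitored cavity beats all of them once $\sqrt{1-\eta}/\eta<R_0$. For $\lambda T\ll1$ it suffices that $\eta>(\sqrt5-1)/2\approx0.62$.

\subsection{Effect of Other Imperfections}

Loss and squeeze-angle jitter before the cavity only change the value of $V$ in Eq.~\eqref{main}. An injection efficiency $\eta_{\rm i}$ after the source and a readout efficiency $\eta_{\rm r}$ change the noise to
\begin{equation}
 \eta_{\rm i}S+(1-\eta_{\rm i})(1+\K^2)+(1-\eta_{\rm r})/\eta_{\rm r}, \label{losses}
\end{equation}
exactly as for a conventional source. Monitoring does not remove these terms.

The active tuning is the more demanding one. When $s$ is far from unity, Eq.~\eqref{active} requires stronger input squeezing, and loss between the cavity and the second squeezer is magnified in the same way. The passive tuning is therefore the natural first experiment.

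Absorption, gaps between photodiodes, imperfect quantum efficiency and electronic noise all reduce $\eta$. Reaching $\eta=0.9$ would require fast, nearly complete collection of both wide-angle and small-angle scatter, and we know of no such demonstration. We have not modeled mode mismatch, cavity length noise or noise carried by pilot light leaving the cavity.

\subsection{Application to Gravitational Wave Detectors}

We take $\Oq=2\pi\times70$~Hz and consider two cavities. The first is the 16~m design discussed in Ref.~\cite{Oelker}, with the 16~ppm loss assumed in Ref.~\cite{Kwee}, so that $\lambda\simeq2\pi\times12$~Hz. The second is a 300~m cavity with 61~ppm loss~\cite{Rittmeyer}, so that $\lambda\simeq2\pi\times2.4$~Hz.

\begin{table}[t]
\caption{Noise relative to vacuum, $S/(1+\K^2)$, for $V=0.1$ and $V_{\rm a}=10$. Conventional rows use Eq.~\eqref{standard}; the others use the passive tuning, Eq.~\eqref{passive}. In row order, the values of $(\gamma,\Delta)/2\pi$ in hertz are $(50.2,48.8)$; $(56.4,55.1)$ for the next three rows; $(49.5,49.5)$; and $(50.7,50.7)$.}
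\label{tab}
\begin{tabular}{lcccc}
\hline
$\Omega/2\pi$ (Hz) & 17.5 & 35 & 70 & 140\\
\hline\hline
16 m, conventional  & 0.50 & 0.62 & 0.59 & 0.23\\
16 m, $\eta=0.7$    & 0.41 & 0.46 & 0.43 & 0.20\\
16 m, $\eta=0.9$    & 0.23 & 0.27 & 0.29 & 0.17\\
16 m, $\eta=1$      & 0.17 & 0.20 & 0.24 & 0.16\\
\hline
300 m, conventional & 0.19 & 0.20 & 0.19 & 0.13\\
300 m, $\eta=0.9$   & 0.12 & 0.13 & 0.14 & 0.11\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} gives the noise for 10~dB of input squeezing. At the tabulated frequencies up to 70~Hz, monitoring with $\eta=0.9$ gains 3.1 to 3.6~dB for the short cavity and 1.4 to 1.9~dB for the long one. With $\eta_{\rm i}=\eta_{\rm r}=0.95$ in Eq.~\eqref{losses}, the short cavity still gains 2.6 to 3.1~dB.

For a comparison that does not depend on the choice of competitor, take $w\propto\Omega^4/(\Omega^2+\Oq^2)^3$, which peaks near 100~Hz. Then $\avg\K=1/3$, $\avg{\K^2}=1$, $S_0=4\lambda/(\sqrt3\,\Oq)$ and $T=16/(3\Oq)$. Elementary Fourier integrals give
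\begin{equation}
 \tfrac12\iint\phi^2e^{i\omega\tau}=e^{-2\sigma}\left(1+2\sigma+\tfrac23\sigma^2\right),\quad \sigma=\Oq|\tau| .
\end{equation}
Integrating over $\tau>0$ against $\Gamma e^{-\Gamma\tau}$ yields $1-R$, and so
\begin{equation}
 R=\frac{2\rho^2+\rho^3}{3},\qquad \rho=\frac{\Oq}{\Oq+(1-\eta)\lambda}.
\end{equation}

At the loss rate of the 16~m cavity, every unmonitored linear filter therefore has $\avg S\ge0.274$, however many cavities and however much squeezing it uses. With $\eta=0.9$ the active tuning approaches $0.139$, against a lower bound of $0.105$. The passive tuning gives $0.145+2.58\,V$. It thus beats every unmonitored linear filter once the input squeezing exceeds about 13~dB.

\section{Conclusions}

Loss per unit length limits a filter cavity only to the extent that the lost light goes unobserved. A stored pilot makes that light measurable without knowledge of its spatial structure. Subtracting the record removes the dephasing exactly, and with a second squeezer the remaining noise falls as $\sqrt{1-\eta}$, with a coefficient that no linear filter can improve as $\eta\to1$.

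The exact optimum at intermediate efficiency remains open, as does the possible advantage of non-Gaussian measurements. The main practical question is how much of the scattered light can be collected. A table-top cavity like that of Ref.~\cite{Oelker} would suffice to answer it, and to test the prediction that the subtracted spectrum does not depend on the anti-squeezing.

\end{document}
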